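\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\def\rf{\par\smallskip\noindent\hangindent\parindent}
\newcommand{\E}{\operatorname{E}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bs}{\boldsymbol}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Worst-Case Coverage of Model Averaged Profile Likelihood Confidence Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how low the coverage of the Fletcher--Turek model averaged profile likelihood interval can be in normal linear regression. For two models that differ by one constraint, we prove a lower bound that holds for every design, sample size, nominal level and penalty, and is asymptotically attained as the residual degrees of freedom grow. For the 95\% interval with Akaike weights and few regressors, the limiting worst-case coverage is about $0.888$. At the usual levels we also find the exact finite-sample worst case, for each endpoint under an explicit mild condition and for the two-sided interval once the residual degrees of freedom are large enough. For an arbitrary finite family of submodels, we give an exact coverage formula and a lower bound that is sharp to first order in the nominal error rate. When all subsets of $q$ variables are averaged, the large-sample worst-case coverage is at most exponentially small in $q$.
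\end{abstract}

\section{Introduction}

A confidence interval computed from a selected model, with no allowance for the selection, can miss its target much more often than its nominal level suggests. Model averaging is a popular response. Fletcher and Turek (2011) proposed the model averaged profile likelihood interval (MPI), which averages the tail areas of the signed-root likelihood ratio statistics with Akaike weights. The model averaged tail area (MATA) interval of Turek and Fletcher (2012) does the same with Student $t$ tail areas.

Kabaila, Welsh and Abeysekera (2014, 2016) analysed the MPI for two nested linear models that differ by one constraint. Their main theorem expresses the coverage as a double integral. They deduced that the minimum coverage is at most the coverage of the profile likelihood interval from the larger model. Kabaila, Welsh and Mainzer (2017) used the corresponding formula to compare weights for the MATA interval. Kabaila (2018) showed that the two-model minimum is an upper bound on the minimum coverage of the all-subsets MATA interval. He found numerically that this bound falls as the absolute correlation $|\rho|$ between the estimators of the target and of the constraint rises, and proved that it tends to zero for BIC weights.

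These results evaluate the coverage for a given design or bound its minimum from above. They give no guarantee and do not identify the worst design. The closest guarantees known to us concern credible sets for a single constrained mean (Marchand et al., 2008; Duisters and Schmidt-Hieber, 2020).

We obtain guarantees for the MPI and show that they are sharp. As in the classical theory of similar tests, we condition on the statistic that is sufficient when the target is held at its true value. The coverage event then becomes an interval for one pivot. For two models, this reduces the double integral to a single integral and allows every design to be compared with the limit $|\rho|\to1$. The conditioning applies equally to any finite family of submodels.

Section 2 states the results, Section 3 applies them to the cloud seeding example and Section 4 says what remains open. The proofs are in the Appendix.

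\section{Theoretical details}

The full model ${\cal M}_0$ is $\bs Y=\bs X\bs\beta+\bs\varepsilon$, where $\bs X$ is $n\times p$ of rank $p$, $2\le p<n$, and $\bs\varepsilon\sim N(\bs0,\sigma^2\bs I)$. Put $m=n-p$. The target is $\theta=\bs a^\top\bs\beta$. For $j=1,\dots,J$, the submodel ${\cal M}_j$ imposes $q_j\ge1$ independent constraints $\bs C_j\bs\beta=\bs t_j$, with $\bs a^\top$ outside the row space of $\bs C_j$.

Let $\widehat\theta_j$ and $\RSS_j$ be the least squares estimator of $\theta$ and the residual sum of squares under ${\cal M}_j$. Let $\RSS_j(\theta')$ be the residual sum of squares when $\bs a^\top\bs\beta=\theta'$ is also imposed. The signed-root statistics and the normalised weights are
\[
r_j(\theta')=\sign(\widehat\theta_j-\theta')\Big\{n\log\frac{\RSS_j(\theta')}{\RSS_j}\Big\}^{1/2},\qquad w_j\propto K_j\,\RSS_j^{-n/2},
\]
where $K_0=1$ and $K_1,\dots,K_J$ are positive constants. An information criterion with penalty $d$ per parameter gives $K_j=\exp(dq_j/2)$, and AIC has $d=2$. For $0<\alpha<1$, put $u=\alpha/2$ and $z=\Phi^{-1}(1-u)$. The MPI is
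\[
[\widehat\theta_L,\widehat\theta_U]=\Big\{\theta':u\le\sum_{j=0}^Jw_j\Phi\{r_j(\theta')\}\le1-u\Big\}.
\]
Write $r_j=r_j(\theta)$ and $h=\sum_jw_j\Phi(r_j)$, so that the MPI covers $\theta$ exactly when $u\le h\le1-u$.

Let $Z\sim N(0,1)$ be the standardised error of $\widehat\theta_0$, and set
\[
S^2=\RSS_0/\sigma^2,\quad R^2=Z^2+S^2,\quad s=Z/R,\quad r(s)=\sign(s)\{-n\log(1-s^2)\}^{1/2}.
\]
Then $r_0=r(s)$ has distribution function
\[
H(x)=G_m\big[\sign(x)\{m(e^{x^2/n}-1)\}^{1/2}\big],
\]
where $G_m$ is the $t_m$ distribution function. The profile likelihood interval under ${\cal M}_0$ therefore has coverage $C(\alpha)=2H\{\Phi^{-1}(1-\alpha/2)\}-1$. We put $C(\alpha)=0$ for $\alpha\ge1$.

Let $\rho_j\in[0,1)$ be the multiple correlation between $\widehat\theta_0$ and the least squares estimator of $\bs C_j\bs\beta$, and let $\delta_j=(1-\rho_j^2)^{1/2}$. In the Appendix we construct normal variables $V_j$ with unit variance and noncentral $\chi^2_{q_j-1}$ variables $W_j^2$, jointly independent of $(Z,S)$, such that, with $N_j^2=R^2+V_j^2+W_j^2$,
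\begin{equation}\label{canon}
\begin{gathered}
r_j=r(s_j),\qquad s_j=(\delta_jRs-\rho_jV_j)/N_j,\\
\RSS_j/\sigma^2=S^2+(\rho_jZ+\delta_jV_j)^2+W_j^2=N_j^2(1-s_j^2).
\end{gathered}
\end{equation}
This includes $j=0$ if we take $\rho_0=V_0=W_0=0$. When $R$ and all the $V_j$ and $W_j$ are held fixed, (\ref{canon}) expresses $r_j$ as an increasing function $f_j(r_0)$. For $0<v<1$, let $A_v(x)=\{\Phi(x)-v\}/\phi(x)$.

\begin{theorem}
For each $v\in(0,1)$, the equation $\sum_{j=0}^JK_jN_j^{-n}A_v\{f_j(x)\}=0$ has a unique root $x_v$, and $h-v$ has the sign of $r_0-x_v$. The coverage probability of the MPI is $\E\{H(x_{1-u})-H(x_u)\}$.
\end{theorem}

We now turn to the two-model setting of Kabaila et al.\ (2014). Here $J=q_1=1$, the constraint is $\tau=0$ for an affine function $\tau$ of $\bs\beta$, and $\gamma$ is $\tau$ divided by the standard deviation of its estimator. We drop the subscript from $K_1,\rho_1,\delta_1,V_1$ and $f_1$, and choose the sign of $\tau$ so that its estimator has correlation $\rho\ge0$ with $\widehat\theta_0$. The roots in Theorem 1 depend on the data only through $y=V/R$. Since $(m+1)^{1/2}y$ is noncentral $t_{m+1}$ with noncentrality $\gamma/\delta$, the coverage is a single integral.

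Let $C^*$ be the infimum of the coverage over all designs and parameter values, for given $n$, $p$, $\alpha$ and $K$. For $c\ge0$, define
\begin{equation}\label{gc}
g_c(x)=\frac{\Phi(x)}{1+K\exp\{-(x+c)^2/2\}},
\end{equation}
and let $a_c$ and $b_c$ be the unique solutions of $g_c(a_c)=u$ and $g_c(b_c)=1-u$. They depend on neither $n$ nor the design.

\begin{theorem}
For two models and all $n$, $p$, $\alpha$ and $K$,
\[
C^*\ \ge\ L:=\inf_{c\ge0}\{H(b_c)-H(a_c)\}.
\]
For fixed $\alpha$ and $K$, $C^*/L\to1$ as $n-p\to\infty$, with no restriction on $p/n$.
\end{theorem}

\begin{corollary}
For fixed $\alpha$ and $K$, if $p/n\to0$ then $C^*\to L_\infty:=\inf_{c\ge0}\{\Phi(b_c)-\Phi(a_c)\}$. The worst-case coverage of the MATA interval with the same weights has the same limit.
\end{corollary}

The next theorem gives exact finite-sample values. As $\rho\to1$ with $\gamma>0$ fixed, $h$ converges in distribution to
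\[
h_\gamma=\frac{\Phi(r_0)}{1+K\{1+(Z+\gamma)^2/S^2\}^{-n/2}}.
\]
The theorem says that this limit is the worst case.

\begin{theorem}
Consider two models.

\noindent{\rm(a)} If $u(1+K)\ge\Phi[-\{n\log(4/3)\}^{1/2}]$, then for every $p$
\[
\sup_{\rho,\gamma}P(\theta>\widehat\theta_U)=\sup_{\rho,\gamma}P(\theta<\widehat\theta_L)=\sup_{\gamma\ge0}P(h_\gamma<u).
\]
{\rm(b)} If $\alpha(1+K)<1$, there is $m_0=m_0(\alpha,K)$ such that, whenever $n-p\ge m_0$,
\[
C^*=\inf_{\gamma\ge0}P(u\le h_\gamma\le1-u).
\]
\end{theorem}

For Akaike weights, the condition in (a) holds at $\alpha=0.05$ for all $n\ge7$, and the condition in (b) holds for all $\alpha\le0.26$.

For a general family, the cost of averaging is controlled by the number
\[
\kappa=\sum_{j=1}^JK_j\,\frac{\Gamma\{(n+m+1)/2\}\,\Gamma\{(m+q_j)/2\}}{\Gamma\{(m+1)/2\}\,\Gamma\{(n+m+q_j)/2\}},
\]
which does not involve the design. As $n\to\infty$ with $p$ and the $K_j$ fixed, it tends to $\kappa_\infty=\sum_{j\ge1}K_j2^{-(q_j-1)/2}$.

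\begin{theorem}
{\rm(a)} For every family, design, sample size and level,
\[
C\{\alpha(1+\kappa/2)\}\ \le\ \inf_{\bs\beta,\sigma}P(\widehat\theta_L\le\theta\le\widehat\theta_U)\ \le\ C(\alpha).
\]
{\rm(b)} Fix $p>q$ and the $K_j$. Let $\theta=\beta_p$, and let ${\cal M}_j$ set $\beta_i=0$ for $i\in I_j$, where $I_1,\dots,I_J$ are any nonempty subsets of $\{1,\dots,q\}$. Let $C_n^*$ be the infimum of the coverage over designs and parameter values. Then the upper and lower limits of $C_n^*$ as $n\to\infty$ are both
\[
1-\alpha(1+\kappa_\infty/2)+o(\alpha),\qquad\alpha\to0.
\]
{\rm(c)} If in {\rm(b)} all nonempty subsets are used and $K_j=\exp(dq_j/2)$, then for every $\alpha$
\[
\limsup_{n\to\infty}C_n^*\le\frac1\alpha\Big[\E\frac1{1+\exp\{(d-Z^2)/2\}}\Big]^q.
\]
\end{theorem}

The upper bound in (a) is the argument of Kabaila et al.\ (2014, Corollary 1) applied to more models. The lower bound gives a calibration: if $\alpha$ is chosen so that $C\{\alpha(1+\kappa/2)\}$ equals the desired level, then the MPI is valid at that level for every design.

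\section{Cloud seeding example}

The cloud seeding example of Kabaila et al.\ (2014) has $n=33$, $p=22$, $\alpha=0.05$ and $K=e$. They computed coverages near $0.7315$ and $0.728$ for two particular constraints, and their upper bound is $C(0.05)\approx0.73$. Evaluating the bound in Theorem 2 gives $L\approx0.65$. Thus, whichever single constraint is used, the minimum coverage lies between about $0.65$ and $0.73$. Most of the shortfall from $0.95$ is due to the large value of $p/n$, even for the least favourable constraint.

The effect of averaging alone appears when $p/n$ is small. For the same $\alpha$ and $K$, the infimum in Corollary 1 occurs near $c=1.5$, where $a_c\approx-1.33$ and $b_c\approx2.05$, and $L_\infty\approx0.888$. This is close to the value $0.8900$ that Kabaila (2018) computed for the MATA interval with $n=60$, $p=16$ and $|\rho|\approx0.96$. Averaging over all subsets can be far worse. For $d=2$, the expectation in Theorem 4(c) is about $0.378$, so with eight candidate variables the large-sample worst-case coverage is below $0.01$.

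\section{Conclusion}

With two models and a fixed penalty, the MPI has a coverage guarantee that is asymptotically attained. Under the conditions of Theorem 3, its exact worst case is the limit $|\rho|\to1$. With many models a guarantee remains, but the worst-case error rate can grow quickly with the size of the family.

Some questions are left open. Our proof gives no explicit value of $m_0$, and we have not determined whether the equality in Theorem 3(b) holds for all $n$, $p$, $\alpha$ and $K$. We have not proved that the minimum coverage is monotone in $|\rho|$. For general families, we have shown sharpness only in large samples and to first order in $\alpha$.

\section*{References}

\rf Bobkov, S.G. and G\"otze, F. (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \textit{J. Funct. Anal.} \textbf{163}, 1--28.

\rf Duisters, K. and Schmidt-Hieber, J. (2020). On frequentist coverage of Bayesian credible sets for estimation of the mean under constraints. arXiv:2003.04406.

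\rf Feller, W. (1971). \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley.

\rf Fletcher, D. and Turek, D. (2011). Model-averaged profile likelihood intervals. \textit{J. Agric. Biol. Environ. Stat.} \textbf{17}, 38--51.

\rf Kabaila, P. (2018). On the minimum coverage probability of model averaged tail area confidence intervals. \textit{Canad. J. Statist.} \textbf{46}, 279--297. arXiv:1702.05189.

\rf Kabaila, P., Welsh, A.H. and Abeysekera, W. (2014). Fletcher-Turek model averaged profile likelihood confidence intervals. arXiv:1404.6855.

\rf Kabaila, P., Welsh, A.H. and Abeysekera, W. (2016). Model-averaged confidence intervals. \textit{Scand. J. Statist.} \textbf{43}, 35--48.

\rf Kabaila, P., Welsh, A.H. and Mainzer, R. (2017). The performance of model averaged tail area confidence intervals. \textit{Commun. Statist. Theory Methods} \textbf{46}, 10718--10732. arXiv:1512.02764.

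\rf Kato, S. and McCullagh, P. (2015). M\"obius transformation and a Cauchy family on the sphere. arXiv:1510.07679.

\rf Marchand, \'E., Strawderman, W.E., Bosa, K. and Lmoudden, A. (2008). On the frequentist coverage of Bayesian credible intervals for lower bounded means. \textit{Electron. J. Statist.} \textbf{2}, 1028--1042.

\rf Turek, D. and Fletcher, D. (2012). Model-averaged Wald confidence intervals. \textit{Comput. Statist. Data Anal.} \textbf{56}, 2809--2815.

\section*{Appendix}

\subsection*{The models}

Let $\bs U=(\bs X^\top\bs X)^{1/2}(\widehat{\bs\beta}-\bs\beta)/\sigma\sim N(\bs0,\bs I)$, where $\widehat{\bs\beta}$ is the least squares estimator under ${\cal M}_0$. Let $\bs e$ be the unit vector along $(\bs X^\top\bs X)^{-1/2}\bs a$, so that $Z=\bs e^\top\bs U$. Represent a candidate $\bs\beta'$ by $\bs x=(\bs X^\top\bs X)^{1/2}(\bs\beta'-\bs\beta)/\sigma$. Its sum of squares is $\sigma^2(S^2+\|\bs U-\bs x\|^2)$. The constraint $\bs a^\top\bs\beta'=\theta$ reads $\bs e^\top\bs x=0$, and ${\cal M}_j$ reads $\bs P_j(\bs x+\bs g_j)=\bs0$ for an orthogonal projection $\bs P_j$ of rank $q_j$ and a nonrandom vector $\bs g_j$.

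Choose a unit vector $\bs e_j$ in the range of $\bs P_j$ with $\bs P_j\bs e=\rho_j\bs e_j$, and put
\[
V_j=\bs e_j^\top(\bs U-Z\bs e+\bs g_j)/\delta_j,\qquad W_j=\|(\bs P_j-\bs e_j\bs e_j^\top)(\bs U+\bs g_j)\|.
\]
These have the distributions stated in Section 2. Since $(\bs P_j-\bs e_j\bs e_j^\top)\bs e=\bs0$, they are functions of $\bs U-Z\bs e$, which is independent of $(Z,S)$.

The fit under ${\cal M}_j$ is $\widehat{\bs x}=\bs U-\bs P_j(\bs U+\bs g_j)$, which gives the first expression for $\RSS_j$ in (\ref{canon}). Also $\bs e^\top\widehat{\bs x}=\delta_j(\delta_jZ-\rho_jV_j)$ and $\|(\bs I-\bs P_j)\bs e\|=\delta_j$. Imposing $\bs e^\top\bs x=0$ therefore adds $(\delta_jZ-\rho_jV_j)^2$ to $\RSS_j/\sigma^2$, bringing it to $N_j^2$. This proves (\ref{canon}).

The direction $s$ is independent of $R$ and of all the $V_j$ and $W_j$. From now on we condition on the latter variables, regard $h$ as a function $h(x)$ of $x=r(s)$, and write $a=x_u$ and $b=x_{1-u}$.

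\subsection*{Proof of Theorem 1}

Mills' inequality $|x|\Phi(-|x|)<\phi(x)$ gives $A_v'=1+xA_v>0$, and $A_v(x)\to\pm\infty$ as $x\to\pm\infty$. By (\ref{canon}), $w_j\propto K_jN_j^{-n}/\phi(r_j)$. Hence $h-v$ has the sign of $\sum_jK_jN_j^{-n}A_v\{f_j(r_0)\}$. Every term is continuous and strictly increasing in $r_0$, and the term with $j=0$ takes all real values. This proves the first assertion. The second follows because the roots are independent of $r_0$. \qed

\subsection*{Three lemmas}

Let $\Lambda(\zeta)=\int_0^1\zeta^t\,dt$, an increasing concave function that equals $(\zeta-1)/\log\zeta$ for $\zeta\ne1$. Differentiation gives
\begin{equation}\label{rprime}
r'(s)^2=n\Lambda(1-s^2)/(1-s^2)^2=n\int_0^1(1-s^2)^{t-2}\,dt\ge n.
\end{equation}
The integrand is even and log-convex in $s$, so $(\log r')'$ is odd and nondecreasing.

\begin{lemma}
For every submodel, $0<f_j'\le1$.
\end{lemma}

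\begin{proof}
Put $\zeta_0=1-s^2$, $\zeta_1=1-s_j^2$, $\zeta=\RSS_0/\RSS_j=R^2\zeta_0/(N_j^2\zeta_1)\le1$ and $\vartheta=\delta_j^2\zeta_0/\zeta_1$. By (\ref{canon}) and (\ref{rprime}), $f_j'>0$ and
\begin{equation}\label{fprime}
f_j'^2=\vartheta\,\zeta\Lambda(\zeta_1)/\Lambda(\zeta_0).
\end{equation}
The Cauchy--Schwarz inequality gives $s_j^2\le\delta_j^2s^2+\rho_j^2=1-\delta_j^2\zeta_0$, so $\vartheta\le1$. Also $\zeta\Lambda(\zeta_1)\le\Lambda(\zeta\zeta_1)\le\Lambda(\zeta_0)$.
\end{proof}

For two models, $s_1=(\delta s-\rho y)/(1+y^2)^{1/2}$. Put $\xi=(\rho s+\delta y)/(1-s^2)^{1/2}$ and $T(x)=r\{\xi/(1+\xi^2)^{1/2}\}$. Then $\zeta=1/(1+\xi^2)$,
\begin{equation}\label{hT}
h=\frac{\Phi(x)+Ke^{-T^2/2}\Phi(f)}{1+Ke^{-T^2/2}}\qquad\text{and}\qquad T^2+f^2=x^2+n\log(1+y^2).
\end{equation}

\begin{lemma}
Let $y\ge0$, $\lambda\ge0$ and $D=\{T^2+(f+\lambda)^2\}^{1/2}$. Wherever $f+\lambda>0$, we have $DD'=x+\lambda f'\le D$.
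\end{lemma}

\begin{proof}
By (\ref{hT}), $(D^2/2)'=TT'+(f+\lambda)f'=x+\lambda f'$. Keep the notation of Lemma 1 and put $t=s/(1-s^2)^{1/2}$. Then $d\xi/ds=(\rho+\xi t)/\zeta_0^{1/2}$. Moreover,
\[
\vartheta=\zeta\delta^2(1+y^2)=\zeta\{\delta^2+\zeta_0(\xi-\rho t)^2\}=1-\zeta\zeta_0(\rho+\xi t)^2,
\]
because $(\xi-\rho t)^2+(\rho+\xi t)^2=(\rho^2+\xi^2)/\zeta_0$. It follows from (\ref{rprime}) that $T'^2=(1-\vartheta)\Lambda(\zeta)/\Lambda(\zeta_0)$. By (\ref{fprime}) and concavity,
\[
\Lambda(\zeta_0)(T'^2+f'^2)\le(1-\vartheta)\Lambda(\zeta)+\vartheta\Lambda(\zeta\zeta_1)\le\Lambda\big[\zeta_0\{\zeta^2(\rho+\xi t)^2+\zeta\delta^2\}\big].
\]
Hence $T'^2+f'^2\le1$ if $|\rho+\xi t|\le\rho$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{speed}
|\rho+\xi t|\le\rho\quad\text{implies}\quad|x+\lambda f'|\le D.
\end{equation}

Suppose that $x\le0$. If $TT'\le0$, then $DD'\le(f+\lambda)f'\le D$ by Lemma 1. If $TT'>0$, then $\xi(\rho+\xi t)>0$. Since $t\le0$, this forces $\xi>0$ and $0<\rho+\xi t\le\rho$, so (\ref{speed}) applies.

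Suppose that $x\ge0$. Then $s_1\le s$, and the constant $ds_1/ds$ lies in $(0,1]$. Thus
\[
\frac{d\log f'}{ds}=\frac{ds_1}{ds}(\log r')'(s_1)-(\log r')'(s)\le0,
\]
so $f''\le0$. The function $D^2-(x+\lambda f')^2$ therefore has derivative $-2\lambda f''(x+\lambda f')\ge0$. It is nonnegative at $x=0$ by (\ref{speed}), and hence for all $x\ge0$.
\end{proof}

For $x<t$, let $B(x,t)=[-2\log\{1-\Phi(x)/\Phi(t)\}]^{1/2}$, which is decreasing in $t$. The next proof uses the standard passage from a sub-Gaussian bound to a transport inequality (Bobkov and G\"otze, 1999).

\begin{lemma}
For $\Delta\ge0$, $B(x+\Delta,t+\Delta)\le B(x,t)+\Delta$.
\end{lemma}

\begin{proof}
Let $N$ be a standard normal variable conditioned to be less than $t$, so that $P(N>x)=e^{-B^2/2}$. Differentiation gives $(\partial_x+\partial_t)(B^2/2)=\eta$, where $\eta=\E(N\mid N>x)-\E N$. Since $\log\Phi$ is concave,
\[
\log\E e^{\eta N}=\eta^2/2+\log\Phi(t-\eta)-\log\Phi(t)\le\eta^2/2+\eta\E N.
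\]
Jensen's inequality on $\{N>x\}$ now gives $e^{-B^2/2}e^{\eta^2}\le\E e^{\eta(N-\E N)}\le e^{\eta^2/2}$. Thus $\eta\le B$, that is, $(\partial_x+\partial_t)B\le1$.
\end{proof}

\subsection*{Proof of Theorem 2}

The function $g_c(x)-v$ has the sign of $A_v(x)-(2\pi)^{1/2}vKe^{-cx-c^2/2}$, which increases strictly from $-\infty$ to $\infty$. Hence $a_c$ and $b_c$ are well defined. We shall repeatedly use the fact that pointwise convergence of functions with a single strict sign change implies convergence of their roots. In particular, $(a_c,b_c)$ is continuous in $(c,\alpha)$ for $c\in[0,\infty]$, with $(a_\infty,b_\infty)=(-z,z)$. Since $g_c\le\Phi$, and $g_c\ge g_0$ on $[0,\infty)$, we have $[a_c,b_c]\subset[-z,b_0]$.

\medskip\noindent\textit{The lower bound.}
Changing $(s,y)$ to $(-s,-y)$ changes $h$ to $1-h$. Hence $H(b)-H(a)$ is even in $y$, and we may take $y\ge0$. By Theorem 1, it suffices to show that $[a,b]\supset[a_c,b_c]$ for some $c\in[0,\infty]$. With $K_y=K(1+y^2)^{-n/2}$,
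\begin{equation}\label{roots}
A_u(a)+K_yA_u\{f(a)\}=0,\qquad A_{1-u}(b)+K_yA_{1-u}\{f(b)\}=0.
\end{equation}
Since $f(z)\le z$, we have $b\ge z$, and then $f(b)\le z$. If $a\le-z$, take $c=\infty$. Otherwise $a>-z$, and so $f(a)<-z$.

We claim that $\Delta:=f(b)-f(a)\le2z$. For $t\ge0$, define the increasing functions
\[
A_+(t)=A_{1-u}(z+t)=-A_u(-z-t),\qquad A_-(t)=A_u(-z+t)=-A_{1-u}(z-t).
\]
Then $A_\pm(t)=\int_0^t\exp\{(t^2-w^2)/2\pm z(t-w)\}\,dw$, so $A_-\le A_+$. If $\Delta>2z$, then $z-f(b)<-z-f(a)$, and (\ref{roots}) gives
\[
A_+(b-z)=K_yA_-\{z-f(b)\}\le K_yA_+\{-z-f(a)\}=A_-(a+z)\le A_+(a+z).
\]
Thus $b-a\le2z<\Delta$, contrary to Lemma 1. This proves the claim.

Put $B_a=B\{f(a),-z\}$ and $B_b=B\{f(b),z\}$. The claim and Lemma 3 give
\[
B_b\le B\{f(a)+\Delta,-z+\Delta\}\le B_a+\Delta.
\]
By (\ref{hT}), the equations $h(a)=u$ and $h(b)=1-u$ are
\begin{equation}\label{ends}
\Phi(a)=u\big[1+Ke^{-\{T(a)^2+B_a^2\}/2}\big],\quad\Phi(b)=(1-u)\big[1+Ke^{-\{T(b)^2+B_b^2\}/2}\big].
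\end{equation}
Apply Lemma 2 with $\lambda=B_a-f(a)>0$, for which $f+\lambda>0$ on $[a,b]$, and put $c=D(a)-a$. The lemma gives $c\ge\lambda f'(a)>0$ and $D(b)\le D(a)+b-a=b+c$. Therefore
\[
T(a)^2+B_a^2=(a+c)^2,\qquad T(b)^2+B_b^2\le D(b)^2\le(b+c)^2.
\]
Now (\ref{ends}) gives $g_c(a)=u$ and $g_c(b)\ge1-u$, so $a=a_c$ and $b\ge b_c$. We have shown that
\begin{equation}\label{cond}
H(b)-H(a)\ge L\quad\text{for every }\rho\text{ and }y.
\end{equation}

\medskip\noindent\textit{The limit $\rho\to1$.}
Define
\[
k(s,\chi)=\Big(\frac{1-s^2}{1-s^2+\chi^2}\Big)^{n/2},\qquad\bar h(s,t)=\frac{\Phi\{r(s)\}}{1+Kk(s,s+t)},\quad t\ge0.
\]
Then $e^{-T^2/2}=k(s,\rho s+\delta y)$ and $h_\gamma=\bar h(s,\gamma/R)$. The sign of $\bar h-v$ is that of the strictly increasing function $A_v(x)-(2\pi)^{1/2}vK(1+2st+t^2)^{-n/2}$. Let $\bar a(t)$ and $\bar b(t)$ be its roots in $x$ for $v=u$ and $v=1-u$. As for $g_c$, we have $-z\le\bar a\le\bar b$ and $z\le\bar b\le b_0$.

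Fix $\gamma\ge0$, give the standardised constraint the value $\gamma+\delta^{1/2}$, and let $\rho\to1$. Then $V\to\infty$ and $\delta V\to\gamma$ in probability, so $s_1\to-1$ and $h\to h_\gamma$. The limit has no atoms, by the uniqueness of the roots. Hence the error probabilities converge to those of $h_\gamma$, and
\begin{equation}\label{upper}
L\le C^*\le\bar C:=\inf_{\gamma\ge0}P(u\le h_\gamma\le1-u)=\inf_{\gamma\ge0}\E\big[H\{\bar b(\gamma/R)\}-H\{\bar a(\gamma/R)\}\big].
\end{equation}

\medskip\noindent\textit{Sharpness.}
It suffices to consider sequences with $m\to\infty$ and $m/n\to\omega\in[0,1]$. The derivative of $\widetilde H=(n/m)^{1/2}H$ converges to $\phi(\omega^{1/2}x)$, uniformly on compact sets. Put
\[
M(a,b)=\int_a^b\phi(\omega^{1/2}x)\,dx,\qquad M_*=\min_{0\le c\le\infty}M(a_c,b_c)>0.
\]
Then $(n/m)^{1/2}L\to M_*$. For $\gamma=c(m/n)^{1/2}$, we have $n^{1/2}\gamma/R\to c$ in probability. Thus $\bar h\to g_c(x)$ for each $x$, and the roots converge in probability to $a_c$ and $b_c$. Bounded convergence and (\ref{upper}) give $(n/m)^{1/2}\bar C\to M_*$, and so $C^*/L\to1$. \qed

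\subsection*{Proof of Corollary 1}

If $p/n\to0$, then $H\to\Phi$ uniformly, and Theorem 2 gives the first assertion. The MATA interval replaces $\Phi(r_j)$ by $H_j(r_j)$, where $H_0=H$ and $H_1$ is $H$ with $m+1$ in place of $m$. Both converge uniformly to $\Phi$. For each small $\epsilon>0$, the MATA interval therefore eventually lies between the MPIs with nominal error rates $\alpha\pm\epsilon$, for all designs and data. Since $L_\infty$ is continuous in $\alpha$, the second assertion follows. \qed

\subsection*{Proof of Theorem 3}

We need the following mixture representation. When $\lambda=1$ and $\mu=0$, it reflects the known fact that stereographic projection takes the uniform distribution on a sphere to a multivariate $t$ distribution (see Kato and McCullagh, 2015).

\begin{lemma}
Let $V\sim N(\mu,1)$ with $\mu\ge0$ and $R^2\sim\chi^2_\nu$ be independent, and let $y=V/R$. For $0<\lambda\le1$, the variable $y+(y^2+\lambda)^{1/2}$ has the distribution of $\Gamma/R$ for some positive random variable $\Gamma$ independent of $R$.
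\end{lemma}

\begin{proof}
Put $x=\lambda/\{y+(y^2+\lambda)^{1/2}\}^2$ and $w=y/(1+y^2)^{1/2}$. Since $\lambda\le1$,
\[
\Pi:=(1-x)^2+4x/\lambda=(x+x_1)(x+1/x_1)
\]
for some $x_1\in(0,1]$. From $y=\lambda^{1/2}(x^{-1/2}-x^{1/2})/2$ we obtain
\[
w=\frac{1-x}{\Pi^{1/2}},\qquad1-w^2=\frac{4x}{\lambda\Pi},\qquad-\frac{dw}{dx}=\frac{2(1+x)}{\lambda\Pi^{3/2}}.
\]
Polar coordinates for $(R,V)$ show that the density of $w$ is proportional to $(1-w^2)^{\nu/2-1}\int_0^\infty t^\nu e^{-t^2/2+\mu tw}\,dt$. The density of $x$ is therefore proportional to $x^{\nu/2-1}F(x)$, where
\[
F(x)=\Pi^{-(\nu-1)/2}\,\frac{1+x}{\Pi}\int_0^\infty t^\nu e^{-t^2/2-\mu t}e^{\mu t(1+w)}\,dt.
\]
Products, mixtures and exponentials of completely monotone functions are completely monotone. The nonpositive powers of $\Pi$ are completely monotone, as is
\[
\frac{1+x}{\Pi}=\Big(1+\frac{1-x_1}{x+x_1}\Big)\frac1{x+1/x_1}.
\]
Hence so are $-dw/dx$, the positive function $1+w$, and $F$. Bernstein's theorem (Feller, 1971, Section XIII.4) states that a completely monotone function on $(0,\infty)$ is the Laplace transform of a measure on $[0,\infty)$. Here the measure has no atom at zero, because the density is integrable. Thus $x$ is a scale mixture of $\chi^2_\nu$ variables.
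\end{proof}

\noindent\textit{A pointwise comparison.}
Suppose that $u(1+K)<1/2$, and define $s_*\in(0,1)$ by $\Phi\{-r(s_*)\}=u(1+K)$. Let
\[
\Psi(y)=\frac\delta2\Big\{y+\Big(y^2+\frac{4s_*^2}{1+\rho}\Big)^{1/2}\Big\},
\]
which is the positive root $t$ of $\delta y=t-(1-\rho)s_*^2/t$. We show that, for every real $y$,
\begin{equation}\label{incl}
h<u\quad\text{implies}\quad\bar h\{s,\Psi(y)\}<u.
\end{equation}
Put $t=\Psi(y)$ and $\chi=\rho s+\delta y$. If $h<u$, then
\begin{equation}\label{reject}
\Phi\{r(s)\}<u\{1+Kk(s,\chi)\},
\end{equation}
and so $s<-s_*$. If $(s+t)^2\le s^2-s_*^2$, then, because $\Phi(x)e^{x^2/2}$ is strictly increasing,
\[
\Phi\{r(s)\}<u(1+K)\Big(\frac{1-s^2}{1-s_*^2}\Big)^{n/2}\le u(1+K)k(s,s+t)\le u\{1+Kk(s,s+t)\},
\]
as required. Otherwise $2|s|t<t^2+s_*^2$, and we use the identity
\[
\chi=s+t+(1-\rho)(|s|-s_*^2/t).
\]
If $t\ge|s|$, then $\chi\ge s+t\ge0$. If $t<|s|$, then $|s|t<s_*^2$, so $\chi\le s+t<0$. In both cases $k(s,\chi)\le k(s,s+t)$, and (\ref{reject}) gives (\ref{incl}).

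\medskip\noindent\textit{Part} (a).
The first two suprema are equal by the symmetry $(s,y)\mapsto(-s,-y)$. They are at least the third, by the limit $\rho\to1$. It remains to bound $P(\theta>\widehat\theta_U)=P(h<u)$ from above.

Suppose first that $u(1+K)<1/2$. The hypothesis says that $s_*\le1/2$. By (\ref{roots}), the root $a$ at $y>0$ is at least as large as the root at $-y$. Conditioning on $|V|$ and $R$ shows that replacing $\gamma$ by $|\gamma|$ cannot decrease $P(h<u)$, so we take $\gamma\ge0$. By Lemma 4, $\Psi(y)$ is distributed as $\Gamma/R$ for some $\Gamma>0$ independent of $R$. Since $y$ is independent of $s$, (\ref{incl}) bounds $P(h<u)$ by an average of the probabilities $P(h_{\gamma'}<u)$ over $\gamma'>0$.

Suppose next that $u(1+K)\ge1/2$. We show that $h<u$ implies $\bar h(s,0)<u$ when $s\ne0$, so that $P(h<u)\le P(h_0<u)$. For $s<0$, we always have $\Phi\{r(s)\}<k(s,s)/2\le u\{1+Kk(s,s)\}$. For $s>0$, the inequality $h<u$ forces $s_1<0$, that is, $\rho y>\delta s$. Then $\rho s+\delta y>s/\rho\ge s$, and (\ref{reject}) gives the assertion.

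\medskip\noindent\textit{Part} (b).
Suppose that $C^*<\bar C$ along a sequence with $m\to\infty$. We pass freely to subsequences, assume that $m/n\to\omega$, and use $\widetilde H$, $M$ and $M_*$ from the proof of Theorem 2.

A normal distribution with variance one is a location mixture of normal distributions with variance $m/n$. As $H(b)-H(a)$ is even in $y$, there are therefore $\rho\in[0,1)$ and $\mu\ge0$, varying along the sequence, such that
\begin{equation}\label{contra}
\E\{H(b)-H(a)\}<\bar C\quad\text{when}\quad\widetilde y:=n^{1/2}y=(\mu+N)\,m^{1/2}/R,
\end{equation}
where $N$ is standard normal and independent of $R$. We use this distribution of $y$ in the rest of the proof. By (\ref{cond}), (\ref{contra}) and the sharpness argument,
\begin{equation}\label{conc}
\widetilde H(b)-\widetilde H(a)\to M_*\quad\text{in probability}.
\end{equation}

\textit{Step 1: neither $c=\infty$ nor $c=0$ minimises $M(a_c,b_c)$.}
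As $c\to\infty$,
\[
\frac{\Phi(b_c)-(1-u)}{\Phi(a_c)-u}=\frac{1-u}{u}\exp\Big\{\frac{(a_c+c)^2-(b_c+c)^2}2\Big\}\to0.
\]
Hence $b_c-z=o(a_c+z)$, and $M_*<M(-z,z)$. For $c=r(s_*)$, we have $a_c=-c\ge a_0$ and $b_c<b_0$, so $M_*<M(a_0,b_0)$.

\textit{Step 2: $\delta\to0$ and $\delta\mu\to c_*\in(0,\infty)$.}
Choose $\epsilon\in(0,z)$ with $M(-z+\epsilon,z-\epsilon)>M_*$. If $\delta|\widetilde y|\ge\ell>z$ and $|x|\le z$, then $n^{1/2}|s|\le z$ and $e^{-T^2/2}\le\{1+(\ell-z)^2/2\}^{-1}$. For a sufficiently large constant $\ell$, this gives $[a,b]\supset[-z+\epsilon,z-\epsilon]$. By (\ref{conc}), $P(\delta|\widetilde y|\ge\ell)\to0$. Since $R/m^{1/2}\to1$ in probability, it follows that $\delta\to0$ and that $\delta\mu$ is bounded. We may assume that $\delta\mu\to c_*$.

If $|\widetilde y|\le z/2$, then eventually $|s_1|\le\delta|s|+|y|\le|s|$ at $x=\pm z$, so $[a,b]\supset[-z,z]$. This event must also have probability tending to zero, and hence $\mu\to\infty$. For each $x$, we now have $f(x)\to-\infty$ and $h(x)\to g_{c_*}(x)$ in probability. By (\ref{conc}), $M(a_{c_*},b_{c_*})=M_*$, and Step 1 gives $c_*>0$.

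\textit{Step 3: comparison of the upper roots.}
Write $\bar a$ and $\bar b$ for the roots at $t=\Psi(y)$. Apply Lemma 4 to $(\mu+N)/R$ with $\lambda=4ns_*^2/\{m(1+\rho)\}$. Eventually $\lambda\le1$, because $ns_*^2\le r(s_*)^2$, which is constant. Thus $\Psi(y)$ is distributed as some $\Gamma/R$, and $\E\{H(\bar b)-H(\bar a)\}\ge\bar C$ by (\ref{upper}). By (\ref{incl}), $a\le\bar a$. To contradict (\ref{contra}), it is therefore enough to show that eventually
\begin{equation}\label{goal}
\E\{\widetilde H(b)-\widetilde H(\bar b)\}\ge0.
\end{equation}
The estimates below hold far enough along the sequence, with constants that depend on neither the index nor $y$.

Let ${\cal G}=\{\delta^{1/2}\le\delta\widetilde y\le\delta^{-1/2}\}$. The sixth moments of $\delta\widetilde y$ and $R/m^{1/2}$ are bounded, and $P(\delta N<-c_*/2)=O(\delta^6)$. Markov's inequality gives $P({\cal G}^c)=O(\delta^3)$.

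Work on ${\cal G}$ and at $x=\bar b\in[z,b_0]$, where $ns^2$ is bounded away from zero and infinity. Put $Q=1-s^2+(\rho s+\delta y)^2$ and $\bar Q=1-s^2+(s+t)^2$. The equation defining $\bar b$ gives
\begin{equation}\label{gap}
1-u-h(\bar b)=w_1\big[(1-u)\{1-(Q/\bar Q)^{n/2}\}-\Phi\{f(\bar b)\}\big].
\end{equation}
Since $t\ge\delta y\ge0$, we have $\bar Q-Q\ge\delta^2s^2$, and so $(\bar Q/Q)^{n/2}\ge1+ns^2\delta^2/(2Q)$. Also $Q\le2+2\delta^2y^2\le4/\delta$. The first term in the square brackets in (\ref{gap}) is therefore at least a positive multiple of $\delta^3$.

For the second term, $y^2\ge1/(n\delta)$ and $\rho y-\delta s\ge y/2^{1/2}$. Thus $f(\bar b)<0$ and $(\rho y-\delta s)^2/Q\ge1/(8n\delta)$. Hence
\[
\Phi\{f(\bar b)\}\le e^{-f(\bar b)^2/2}=\Big\{1+\frac{(\rho y-\delta s)^2}Q\Big\}^{-n/2}\le\Big(1+\frac1{8n\delta}\Big)^{-n/2}\le(64\delta)^4
\]
for $n\ge8$. So (\ref{gap}) is positive, and $b>\bar b$ on ${\cal G}$.

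The event ${\cal G}'=\{c_*/2\le\delta\widetilde y\le2c_*\}\subset{\cal G}$ has probability tending to one. On it, $n^{1/2}\xi$ and $n^{1/2}d\xi/dx$ are bounded for $x\in[z,b_0+1]$. Hence $w_1$ is bounded away from zero there and, by Lemma 1, $h'$ is bounded. Also $Q\le4$, so (\ref{gap}) is at least a positive multiple of $\delta^2$. The same is then true of $b-\bar b$ and of $\widetilde H(b)-\widetilde H(\bar b)$.

Finally, for every $y$ the equation $h(b)=1-u$ gives $\Phi(-b)\le u(1+K)<1/2$. Thus $b>0$ and $\bar b\le b_0$, so $\widetilde H(b)-\widetilde H(\bar b)$ is bounded below on ${\cal G}^c$. The expectation in (\ref{goal}) is therefore at least a positive multiple of $\delta^2$ minus $O(\delta^3)$, and it is eventually positive. \qed

\subsection*{Proof of Theorem 4}

\textit{Part} (a).
By (\ref{canon}),
\[
k_j(x):=(\RSS_0/\RSS_j)^{n/2}\le k_j^*:=\{R^2/(R^2+W_j^2)\}^{n/2}.
\]
Put $K^*=\sum_{j\ge1}K_jk_j^*$. A noncentral chi-squared variable is stochastically larger than a central one, so the formula for beta moments gives $\E K^*\le\kappa$. The equations $h(a)=u$ and $h(b)=1-u$ are
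\begin{align*}
\Phi(a)&=u+\sum_{j\ge1}K_jk_j(a)\,[u-\Phi\{f_j(a)\}],\\
\Phi(-b)&=u+\sum_{j\ge1}K_jk_j(b)\,[u-\Phi\{-f_j(b)\}].
\end{align*}
Each right side is at most $u(1+K^*)$. If $b-a\ge2z$, then one of the left sides is at most $u$. If $b-a<2z$, then $f_j(b)-f_j(a)<2z$ by Lemma 1, so for each $j$ at most one of the two square brackets is positive. In both cases,
\[
\Phi(a)+\Phi(-b)\le\alpha(1+K^*/2).
\]

The density of $s$ is proportional to $(1-s^2)^{m/2-1}$. By (\ref{rprime}), $H'(x)/\phi(x)$ is therefore proportional to $(1-s^2)^{-p/2}\Lambda(1-s^2)^{-1/2}$, which is even and increasing in $|x|$. This has two consequences. Among intervals with a given standard normal probability, the symmetric one has the least probability under $H$. Also, $C$ is convex and nonincreasing on $(0,\infty)$. Hence $H(b)-H(a)\ge C\{\alpha(1+K^*/2)\}$, and Jensen's inequality gives the lower bound.

For the upper bound, fix $\sigma$ and send $\bs\beta$ to infinity in a direction outside the null spaces of all the $\bs C_j$. Then $w_0\to1$ in probability, and the coverage tends to $C(\alpha)$.

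\medskip\noindent\textit{Parts} (b) \textit{and} (c).
Take $\sigma=1$, fix $\gamma\ge0$ and let $\epsilon>0$. Every positive definite matrix occurs as $(\bs X^\top\bs X)^{-1}$. We can therefore choose the design and parameters so that
\[
\widehat\theta_0-\theta=Z,\qquad\beta_i=\gamma+\epsilon^{1/2},\qquad\widehat\beta_i-\beta_i=Z+\epsilon\xi_i\quad(1\le i\le q),
\]
where $Z,\xi_1,\dots,\xi_q$ are independent standard normal variables. Let $\bar\xi_j$ be the mean of the $\xi_i$ over $I_j$, and let $Q_j=\sum_{i\in I_j}(\xi_i-\bar\xi_j)^2\sim\chi^2_{q_j-1}$. With $\bar\beta_j=\gamma+\epsilon^{1/2}+Z+\epsilon\bar\xi_j$, constrained least squares gives
\[
\RSS_j=S^2+\frac{\bar\beta_j^2}{1+\epsilon^2/q_j}+Q_j,\qquad\widehat\theta_j-\theta=Z-\frac{\bar\beta_j}{1+\epsilon^2/q_j}.
\]
The variance of $\widehat\theta_j$ is $\epsilon^2/(q_j+\epsilon^2)$, so $r_j\to-\infty$ as $\epsilon\to0$ for each $j\ge1$. Letting $\epsilon\to0$ and then $n\to\infty$, we find that $h$ converges in distribution to
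\[
\frac{\Phi(Z)}{1+\Xi\,e^{-(Z+\gamma)^2/2}},\qquad\Xi=\sum_{j\ge1}K_je^{-Q_j/2}.
\]
Here $\Xi$ is bounded and independent of $Z$, and $\E\Xi=\kappa_\infty$. Let $a_\gamma$ and $b_\gamma$ now denote the roots for (\ref{gc}) with $\Xi$ in place of $K$. Since $[u,1-u]$ is closed,
\begin{equation}\label{many}
\limsup_{n\to\infty}C_n^*\le\E\{\Phi(b_\gamma)-\Phi(a_\gamma)\}.
\end{equation}

For (b), take $\gamma=z$ and let $\alpha\to0$. As $u\le\Phi(a_z)\le u(1+\Xi)$, we have $a_z+z\to0$ uniformly in $\Xi$. Hence $\Phi(a_z)=u\{1+\Xi+o(1)\}$. Since $b_z\ge z$, we also have $\Phi(-b_z)\ge u-\Xi e^{-2z^2}=u-o(u)$. The right side of (\ref{many}) is thus at most $1-\alpha(1+\kappa_\infty/2)+o(\alpha)$. Part (a) gives $\liminf_nC_n^*\ge1-\alpha(1+\kappa_\infty/2)$.

For (c), take $\gamma=0$. We have $\Phi(a_0)\ge u(1+\Xi)e^{-a_0^2/2}$ and $\Phi(a_0)\Phi(-a_0)\le e^{-a_0^2/2}/2$. Therefore
\[
\Phi(b_0)-\Phi(a_0)\le\Phi(-a_0)\le\frac1{\alpha(1+\Xi)}.
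\]
Since $Q_j\le\sum_{i\in I_j}\xi_i^2$, we have $1+\Xi\ge\prod_{i=1}^q\{1+e^{(d-\xi_i^2)/2}\}$. Taking expectations in (\ref{many}) completes the proof. \qed

\end{document}
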